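\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{convent}{Conventions}
\newtheorem*{out}{Outline}
\newtheorem*{credits}{Attributions}

\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[Suspended configuration spaces]{Suspended configuration spaces and the graph of a homotopy equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aouina and Klein proved that the space $F(M,k)$ of ordered configurations in a closed PL manifold $M$ becomes a homotopy invariant of $M$ after an explicit number of suspensions. We give a short proof of their theorem, with fewer suspensions. The graph of a homotopy equivalence yields a comparison map, which we then desuspend one coordinate at a time. The tools are Poincar\'e duality, obstruction theory and the Blakers--Massey theorem.
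\end{abstract}

\subjclass[2020]{Primary 55R80; Secondary 55P40, 55S35}
\keywords{Configuration space, fiberwise suspension, homotopy invariance}
\maketitle

\section{Introduction}

Let $M$ be a closed PL manifold and let $k\ge 2$. Removing from $M^{\times k}$ the \emph{fat diagonal} $\Delta_k(M)$, which consists of the tuples with a repeated entry, leaves the configuration space
$$
F(M,k) := M^{\times k}-\Delta_k(M)\, .
$$
How much of its homotopy type is determined by the homotopy type of $M$?

Not all of it is: Longoni and Salvatore \cite{LS} found homotopy equivalent lens spaces whose configuration spaces are not homotopy equivalent. On the other hand, Levitt \cite{L} established the invariance of $F(M,2)$ for $2$-connected $M$, and Aouina and Klein \cite{AK} established the invariance of an explicit iterated suspension of $F(M,k)$ for all connected $M$. Their proof rests on Klein's uniqueness theorem for Poincar\'e embeddings \cite{Kl2}. Knudsen \cite{Kn} and Malin \cite{M} later proved that the suspension spectrum is invariant, together with its symmetric group action. Malin's argument, by Spanier--Whitehead duality and the uniqueness of the Spivak fibration, is the simplest we know for the stable statement, but it does not estimate the number of suspensions.

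More is known for special classes of smooth manifolds. Jourdan \cite{J} showed that $k-2$ suspensions suffice, given a compatible equivalence of two-point configuration spaces. Idrissi \cite{I} showed that none are needed when $M$ is $k$-connected. His introduction also describes a two-point theorem of Schultz for simply connected manifolds.

Our aim is to prove the full Aouina--Klein theorem directly from textbook algebraic topology. Put $I=[-1,1]$. For a non-empty space $A$, the unreduced suspension $\Sigma^jA$ is obtained from $A\times I^j$ by collapsing $A\times v$ to a point for each $v\in\partial I^j$. In particular $\Sigma^0A=A$.

\begin{bigthm}\label{main}
Suppose that the closed {\rm PL} $d$-manifolds $M$ and $N$ are homotopy equivalent and $r$-connected, where $r\ge0$. Then
$$
\Sigma^jF(M,k)\,\simeq\,\Sigma^jF(N,k)
$$
for every $j\ge\max\bigl((k-2)(d-1)-r+2,\,0\bigr)$.
\end{bigthm}

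\begin{rem}
The main theorem of \cite{AK} is the case $j=\max((k-2)d-r+3,0)$. Theorem C of that paper is the case $j=\max((k-2)d-r+2,0)$, proved there for simple homotopy equivalences by means of the Browder--Casson--Sullivan--Wall and Stallings--Wall theorems. Both values of $j$ lie in the range of Theorem \ref{main}.
\end{rem}

Taking $k=2$ gives the following, whose last assertion is Levitt's theorem.

\begin{bigcor}
Among closed {\rm PL} manifolds $M$, the homotopy type of $M$ determines that of $\Sigma^2F(M,2)$ if $M$ is connected, of $\Sigma F(M,2)$ if $M$ is $1$-connected, and of $F(M,2)$ if $M$ is $2$-connected.
\end{bigcor}

Here is the idea. A map of manifolds sends fat diagonal to fat diagonal, but to get a map of complements one must control \emph{preimages}. We embed the graph of the equivalence $M^{\times k}\to N^{\times k}$ in $N^{\times k}\times I^n$ and observe that it is the zero set of a map to $I^n$ which is the projection on the boundary. This gives the required control, at the cost of $n$ suspensions. The surplus coordinates are then removed by the Blakers--Massey theorem. No normal bundles, Poincar\'e embeddings, isotopy theorems or spectra are involved.

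\begin{convent}
Homology has integer coefficients, unless others are shown. A \emph{homology equivalence} is a map inducing isomorphisms on these groups. A map is \emph{$\ell$-connected} if its homotopy fibers are $(\ell-1)$-connected. We write $\cd Z\le p$ if $H^i(Z;G)=0$ for all $i>p$ and all local systems $G$. The \emph{exterior} of a compact subpolyhedron in the interior of a PL manifold is the closure of the complement of a regular neighborhood. It is a deformation retract of the complement of the subpolyhedron \cite[Ch.~3]{RS}.

We use two standard facts.

\emph{Duality} (see \cite[Ch.~2]{Wa}). Let $W$ be a compact PL $p$-manifold with orientation system $w$, and suppose $\partial W=\partial_0W\amalg\partial_1W$. For every local system $G$, cap product with the fundamental class is an isomorphism
\begin{equation}\label{duality}
H^i(W,\partial_0W;G)\,\cong\, H_{p-i}(W,\partial_1W;G\otimes w)\, .
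\end{equation}
Applied to a regular neighborhood of a compact subpolyhedron $C\subset\operatorname{int}W$, this gives
\begin{equation}\label{alexander}
H^i(C;w)\,\cong\, H_{p-i}(W,W-C)\, .
\end{equation}

\emph{Obstruction theory} (see \cite[Ch.~VI]{Wh}). Let $\eta\colon T\to P$ be a map whose homotopy fiber $\Phi$ is simply connected, and let $(S,S_0)$ be a finite CW pair. Suppose given $a\colon S\to P$ and $b_0\colon S_0\to T$ with $\eta b_0=a|_{S_0}$. If the groups $H^{i+1}(S,S_0;\pi_i\Phi)$, taken with local coefficients, all vanish, then $b_0$ extends to a map $b\colon S\to T$ with $\eta b\simeq a$ rel $S_0$. When $P$ is a point the coefficients are constant.
\end{convent}

\begin{out}
In \S2 we single out a class of maps between fiberwise suspensions, called admissible, which induce equivalences of ordinary suspensions. An admissible map is constructed in \S3 and desuspended in \S4. In \S5 we specialize to fat diagonals.
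\end{out}

\begin{credits}
Comparing complements after fiberwise suspension is the strategy of \cite{AK}; see also \cite{CKS}. Desuspending a stable fiberwise solution is a method of Klein \cite{Kl1,Kl2}, and a refinement of it appears in \cite{I}. Our use of the Blakers--Massey theorem follows Klein and Williams \cite{KW}. The map $\sigma$ of \S3 is a bundle-free form of the classical normal invariant of a homotopy equivalence, which goes back to Atiyah's theorem \cite{At} on the fiber homotopy invariance of the stable tangent bundle. Lemma \ref{dimension}, which accounts for the factor $d-1$ in our bound, is known: see \cite{Ka} and \cite[\S1.6]{I}. What we add is the direct construction of the comparison map from $\sigma$, and the observation that only its boundary values and its effect on integral homology need to be carried through the desuspension.
\end{credits}

\section{Fiberwise suspension}

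The following data are fixed until the end of \S4:
\begin{itemize}
\item closed connected PL $m$-manifolds $X$ and $Y$;
\item compact subpolyhedra $K\subset X$ and $L\subset Y$ of dimension at most $m-c$, where $c\ge3$, with exteriors $A$ and $B$;
\item a PL homotopy equivalence $f\colon X\to Y$ which restricts to a homotopy equivalence $K\to L$;
\item a homotopy inverse $g\colon Y\to X$ of $f$.
\end{itemize}
By general position, $A\subset X$ and $B\subset Y$ are $2$-connected maps. So $A$ and $B$ are connected, and they are simply connected if $X$ is.

For $n\ge0$, the \emph{fiberwise suspension} of $A$ is the subpolyhedron
$$
\Sigma^n_XA := (A\times I^n)\cup(X\times\partial I^n)\,\subset\, X\times I^n\, .
$$
We define $\Sigma^n_YB$ in the same way, and the next lemma applies to it as well.

\begin{lem}\label{model}
Let $J=[-\epsilon,\epsilon]^n$ with $0\le\epsilon<1$. Then $\Sigma^n_XA$ is a deformation retract of $(X\times I^n)-(K\times J)$. The inclusion $\Sigma^n_XA\subset X\times I^n$ is $(c+n-1)$-connected.
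\end{lem}

\begin{proof}
The complement of $K\times J$ is the union of the open sets $(X-K)\times I^n$ and $X\times(I^n-J)$. The inclusions of $A\times I^n$, $X\times\partial I^n$ and $A\times\partial I^n$ into these two sets and their intersection are homotopy equivalences. By the gluing lemma, so is the inclusion of the subpolyhedron $\Sigma^n_XA$ into the union. For the second assertion take $\epsilon=0$ and use general position: $K\times0$ has codimension at least $c+n$.
\end{proof}

\begin{defn}
An \emph{admissible map of level $n$} is a homology equivalence
$$
u\colon\Sigma^n_YB\to\Sigma^n_XA
$$
which agrees with $g\times\id$ on $Y\times\partial I^n$.
\end{defn}

\begin{lem}\label{collapse}
Suppose there is an admissible map of level $j$. If $j=0$, suppose also that $X$ is simply connected. Then $\Sigma^jB\simeq\Sigma^jA$.
\end{lem}

\begin{proof}
Collapsing $X\times v$ to a point for each $v\in\partial I^j$ turns $\Sigma^j_XA$ into $\Sigma^jA$, and similarly for $B$. An admissible map $u$ therefore induces a map $\bar u\colon\Sigma^jB\to\Sigma^jA$ which is the identity on $\partial I^j$. By the five lemma,
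$$
u_*\colon H_*(\Sigma^j_YB,Y\times\partial I^j)\to H_*(\Sigma^j_XA,X\times\partial I^j)
$$
is an isomorphism. Excision identifies it with $\bar u_*\colon H_*(\Sigma^jB,\partial I^j)\to H_*(\Sigma^jA,\partial I^j)$. So $\bar u$ is a homology equivalence. Its source and target are simply connected complexes, and Whitehead's theorem applies.
\end{proof}

\section{The graph of a homotopy equivalence}

\begin{prop}\label{stable}
There is an admissible map of level $n$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
Take $n\ge3$ so large that there is a PL embedding $e$ of $X$ in $J=[-\frac12,\frac12]^n$. Put $W=Y\times I^n$ and $W'=X\times I^n$. The embedding
$$
\iota=(f,e)\colon X\to W
$$
is a homotopy equivalence. Its image, the \emph{graph} $\Gamma$, lies in the interior of $W$.

\medskip\noindent
\emph{Step 1. There is a map $\phi\colon W\to W'$, homotopic rel $\partial W$ to $g\times\id$, such that
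\begin{equation}\label{preimage}
\phi^{-1}(X\times0)=\Gamma\qquad\text{and}\qquad\phi(\iota(x))=(x,0)\, .
\end{equation}}

Since $g\circ\pr_Y\circ\iota=gf\simeq\id$, the homotopy extension property lets us deform $g\circ\pr_Y$ rel $\partial W$ to a map $\rho\colon W\to X$ with $\rho\iota=\id$. This will be the first component of $\phi$.

For the second component, let $R\subset\operatorname{int}W$ be a regular neighborhood of $\Gamma$, with exterior $E$. As $R\subset W$ is a homotopy equivalence, \eqref{duality} and excision give
$$
H^i(E,\partial W;G)\,\cong\, H_{m+n-i}(E,\partial R;G\otimes w)\,\cong\, H_{m+n-i}(W,R;G\otimes w)=0
$$
for every abelian group $G$ and every $i$. By obstruction theory, the projection of $\partial W=Y\times\partial I^n$ to the simply connected sphere $\partial I^n$ extends over $E$, and hence to a map
$$
\sigma\colon W-\Gamma\to\partial I^n\, .
$$
Choose a continuous function $\delta\colon W\to[0,1]$ which equals $1$ on $\partial W$ and vanishes precisely on $\Gamma$. Define $\tau\colon W\to I^n$ to be $\delta\cdot\sigma$ off $\Gamma$ and $0$ on $\Gamma$. Then $\tau$ is continuous, its zero set is $\Gamma$, and it is linearly homotopic rel $\partial W$ to the projection. Set $\phi=(\rho,\tau)$.

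\medskip\noindent
\emph{Step 2. The map $\phi$ restricts to a homology equivalence}
\begin{equation}\label{complements}
W-(L\times J)\,\to\, W'-(K\times0)\, .
\end{equation}

By \eqref{preimage} we have
$$
\phi^{-1}(K\times0)=\iota K\subset L\times J\, ,
$$
so the restriction is defined. Since $\phi$ is homotopic rel $\partial W$ to $g\times\id$, it is a homotopy equivalence of pairs $(W,\partial W)\to(W',\partial W')$. It therefore identifies the orientation systems and the fundamental classes. With $q=m+n-i$, consider the diagram
$$
\begin{CD}
H^i(L\times J;w) @>>> H^i(\iota K;w) @<{\phi^*}<< H^i(K\times0;w)\\
@V{\cong}VV @V{\cong}VV @VV{\cong}V\\
H_q(W,W-L\times J) @>>> H_q(W,W-\iota K) @>{\phi_*}>> H_q(W',W'-K\times0)
\end{CD}
$$
in which the vertical maps are \eqref{alexander} and the unlabeled maps come from inclusions. It commutes by naturality of the cap product; for the right square this is the formula $\phi_*(\phi^*a\cap[W])=a\cap[W']$.

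The inclusion $\iota K\subset L\times J$ is a homotopy equivalence because $f\colon K\to L$ is one, and $\phi\colon\iota K\to K\times0$ is a homeomorphism. So the upper arrows are isomorphisms, and hence so are the lower ones. As $\phi\colon W\to W'$ is a homotopy equivalence, the five lemma shows that \eqref{complements} is a homology equivalence.

\medskip
By Lemma \ref{model}, we may precede \eqref{complements} by the inclusion of $\Sigma^n_YB$ and follow it by a retraction onto $\Sigma^n_XA$, both of which are homotopy equivalences. The composite is admissible.
\end{proof}

\section{Compression}

We need the Blakers--Massey theorem in the following form (see \cite[Th.~2.3]{G}).

\begin{thm}[Blakers--Massey]\label{BM}
Let $(Z,T)$ be an $\ell$-connected CW pair, with $\ell\ge1$. Let $P$ be the space of paths
$$
I\to(T\times I)\cup(Z\times\partial I)
$$
which start in $Z\times\{-1\}$ and end in $Z\times\{1\}$. Then the map $\eta\colon T\to P$ given by $\eta(z)(t)=(z,t)$ is $(2\ell-1)$-connected.
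\end{thm}

\begin{prop}\label{compress}
Let $n\ge0$ and assume $\cd B\le 2c+n-3$. If there is an admissible map of level $n+1$, then there is one of level $n$.
\end{prop}

\begin{proof}
Write $S=\Sigma^n_YB$, $S_0=Y\times\partial I^n$, $T=\Sigma^n_XA$ and $Z=X\times I^n$. Splitting off the last coordinate of $I^{n+1}$ gives
\begin{equation}\label{cylinder}
\begin{aligned}
\Sigma^{n+1}_YB&=(S\times I)\cup(Y\times I^n\times\partial I)\, ,\\
\Sigma^{n+1}_XA&=(T\times I)\cup(Z\times\partial I)\, .
\end{aligned}
\end{equation}
By Lemma \ref{model} and Theorem \ref{BM}, the map $\eta\colon T\to P$ is $(2c+2n-3)$-connected. In particular its homotopy fiber is simply connected.

Let $u$ be admissible of level $n+1$. Its restriction to $S\times I$ is adjoint to a map $a\colon S\to P$, and on $S_0$ we have $a=\eta\circ(g\times\id)$. For any local system $G$,
$$
H^i(S,S_0;G)\,\cong\, H^i(B\times I^n,B\times\partial I^n;G)\,\cong\, H^{i-n}(B;G)\, ,
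$$
which vanishes for $i>2c+2n-3$. Obstruction theory now provides a map $b\colon S\to T$ which agrees with $g\times\id$ on $S_0$ and satisfies $\eta b\simeq a$.

It remains to see that $b$ is a homology equivalence. The homotopy $\eta b\simeq a$ says that the square of pairs
$$
\begin{CD}
(S\times I,\,S\times\partial I) @>{b\times\id}>> (T\times I,\,T\times\partial I)\\
@VVV @VVV\\
(\Sigma^{n+1}_YB,\,Y\times I^n\times\partial I) @>{u}>> (\Sigma^{n+1}_XA,\,Z\times\partial I)
\end{CD}
$$
commutes up to homotopy. On relative homology, the vertical inclusions induce isomorphisms by \eqref{cylinder} and excision, and $u$ induces an isomorphism by the five lemma. Hence so does $b\times\id$. Up to a shift in degree, $(b\times\id)_*$ is $b_*\colon H_*(S)\to H_*(T)$.
\end{proof}

\begin{cor}\label{general}
Let $j\ge0$ and assume $\cd(Y-L)\le2c+j-3$. If $j=0$, assume also that $X$ is simply connected. Then
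$$
\Sigma^j(X-K)\,\simeq\,\Sigma^j(Y-L)\, .
$$
\end{cor}

\begin{proof}
Proposition \ref{stable} gives an admissible map of some level $n\ge j$. Applying Proposition \ref{compress} $n-j$ times, we obtain one of level $j$. Now use Lemma \ref{collapse}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Homotopy equivalent closed connected manifolds of dimension at most $2$ are homeomorphic, and then so are their configuration spaces. We may therefore assume $d\ge3$.

\begin{lem}\label{dimension}
$\cd F(N,k)\le 2d-r-1+(k-2)(d-1)$.
\end{lem}

\begin{proof}
By Fadell and Neuwirth \cite{FN}, forgetting the last point is a fiber bundle $F(N,s+1)\to F(N,s)$ whose fiber is $N$ with $s$ points removed. This fiber is homotopy equivalent to the compact manifold $N_s$ obtained by deleting $s$ disjoint open discs from $N$. By \eqref{duality},
$$
H^i(N_s;G)\,\cong\, H_{d-i}(N_s,\partial N_s;G\otimes w)\, .
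$$
Since $N_s$ is connected with non-empty boundary, $\cd N_s\le d-1$. When $s=1$, the system $G$ extends over the deleted disc $D$ because $d\ge3$, and the right side is $H_{d-i}(N,D;G\otimes w)$. This vanishes for $d-i\le r$, so $\cd N_1\le d-r-1$.

By the Serre spectral sequence with local coefficients, the value of $\cd$ on the total space of a bundle is at most the sum of its values on the base and the fiber. Start from $\cd N\le d$ and add the bounds for $s=1,\dots,k-1$.
\end{proof}

Choose a PL homotopy equivalence $h\colon M\to N$, and put
$$
(X,K)=(M^{\times k},\Delta_k(M))\, ,\qquad(Y,L)=(N^{\times k},\Delta_k(N))\, ,\qquad f=h^{\times k}\, .
$$
Maps and homotopies, applied coordinatewise, preserve fat diagonals. Thus $f$ restricts to a homotopy equivalence $K\to L$. The fat diagonals have codimension $d$, so we are in the situation of \S2 with $c=d$.

Let $j\ge\max((k-2)(d-1)-r+2,0)$. Lemma \ref{dimension} gives
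$$
\cd(Y-L)\,\le\,2d-3+\bigl((k-2)(d-1)-r+2\bigr)\,\le\,2c+j-3\, .
$$
If $j=0$, then $r\ge2$, so $X$ is simply connected. Corollary \ref{general} therefore yields
$$
\Sigma^jF(M,k)\,\simeq\,\Sigma^jF(N,k)\, ,
$$
as required. \qed

\end{document}
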